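# Orbit Types of Compact Linear Groups: Fixed Subspaces and Exponential Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A representation of a compact Lie group has finitely many orbit types, and their number is known to be bounded in terms of the dimension alone. We determine the order of growth of the best such bound. We show that (i) an $n$-dimensional representation of a compact Lie group has at most $C^n$ orbit types, where $C$ is an absolute constant, (ii) the same bound holds for the Luna strata of reductive groups and for the Wyckoff positions of crystallographic groups, and (iii) exponential growth does occur, at a rate larger than $2$. The proof combines Perelman's volume argument for Dirichlet domains with two results on subgroups. One counts the orbit partitions of a permutation group. The other covers the closed subgroups of a compact Lie group by exponentially many standard ones.

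*MSC subject classifications:* Primary 57S15, 14L30; secondary 20B05, 53C23.

*Keywords:* orbit type, Luna stratum, Dirichlet domain, permutation group.

## 1. Introduction

When a compact Lie group $G$ acts linearly on $\mathbb R^n$, the points can be sorted by the symmetry they retain. Two points have the same *orbit type* if their stabilizers are conjugate in $G$. The resulting decomposition of $\mathbb R^n/G$ is basic to the theory of transformation groups. It reappears in invariant theory as the Luna stratification, and in crystallography as the list of Wyckoff positions.

Finiteness of the number of orbit types is classical (Floyd, 1957; Mostow, 1957; Yang, 1957; Luna, 1973). It is less evident that there is a bound independent of the group. Samet (2012) proved one for finite groups in the course of counting isotropy subgroups of lattices. For general compact groups, a bound follows from Fujioka's (2018) theorem on the number of extremal subsets of an Alexandrov space, a statement also attributed to Petrunin. That proof uses compactness and gives no rate. Thus
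$$o(n)=\max\{\text{number of orbit types of }G\text{ on }\mathbb R^n:\ G\le O(n)\text{ closed}\}$$
is finite, but as far as we know its order of growth has remained open.

Sharp bounds are available for the smallest and the largest singular strata. A compact nonnegatively curved Alexandrov $n$-space has at most $2^n$ extremal points (Perelman, 1995; see Lebedeva, 2015) and at most $2n$ boundary strata (see Wörner, 2012). Neither result controls the strata of intermediate dimension.

We prove that
$$17^{\lfloor n/4\rfloor}\le o(n)\le C^n .$$
The geometric observation behind the upper bound is that a fixed subspace of any dimension is an *isolated* fixed point in the Grassmannian. The Grassmannian is too large for Perelman's bound to be useful directly. For finite groups, however, the fixed subspaces can be moved into $C^n$ flat tori of dimension $O(n)$, and the bound applies on each torus. General compact groups are then reduced to finite extensions of tori. The classification of finite simple groups enters through cited results, which we state where they are used.

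Section 2 gives definitions, examples and Perelman's bound. Section 3 proves the main theorem from two group-theoretic statements, which are established in Section 4. Section 5 records what remains open.

## 2. Orbit types and fixed subspaces

### 2.1. Definitions

Throughout, $C$ is an absolute constant that may change from line to line. Subscripted constants stay fixed. Lie algebras are written in gothic letters, and $G^0$ is the identity component of $G$.

Let a compact Lie group $G$ act on a real or complex vector space $V$, with an invariant inner product. A *flat* is the fixed subspace $V^H$ of a closed subgroup $H\le G$. Write $f(G,V)$ for the number of $G$-orbits of flats. We use three elementary facts.

- The number of orbit types is at most $f(G,V)$, because $G_x$ is the pointwise stabilizer of $V^{G_x}$. Equality holds for finite $G$.
- Complexifying $V$ does not change $f(G,V)$.
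- If $V$ is a submodule of $\widetilde V$, then $f(G,V)\le f(G,\widetilde V)$, because $V^H=\widetilde V^H\cap V$.

An irreducible complex module is *primitive* if it is not induced from a proper subgroup of finite index. By Clifford's theorem, its restriction to a closed normal subgroup is isotypic. In particular, abelian normal subgroups act by scalars.

### 2.2. Examples

**Example 2.1.** The group $\{\pm1\}^n$ has $2^n$ orbit types on $\mathbb R^n$, but about $2^{n^2/4}$ conjugacy classes of subgroups. The flats of $S_n$ on $\mathbb R^n$ correspond to set partitions, so there are $n^{(1+o(1))n}$ of them before passing to orbits. An exponential bound therefore cannot come from counting all subgroups or all flats.

**Example 2.2.** Let
$$X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$
and let $G\le O(4)$ consist of the $32$ matrices $\pm\sigma\otimes\tau$ with $\sigma,\tau\in\{I,X,Z,XZ\}$. Up to sign, the noncentral involutions are the entries of the Mermin–Peres square
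$$\begin{matrix}X\otimes I&I\otimes X&X\otimes X\\ I\otimes Z&Z\otimes I&Z\otimes Z\\ X\otimes Z&Z\otimes X&XZ\otimes XZ.\end{matrix}$$
The other noncentral elements square to $-I$ and fix no nonzero vector.

Each involution $g$ in the square has conjugacy class $\{\pm g\}$ and fixes a plane. This gives nine orbits of planes. Two entries commute exactly when they share a row or column. Each row or column has four common eigenlines, permuted transitively by $G$, which gives six orbits of lines. With $0$ and $\mathbb R^4$, there are $17$ orbit types.

Direct products show that $o(n+n')\ge o(n)o(n')$. Hence $o(n)\ge17^{\lfloor n/4\rfloor}$.

### 2.3. Isolated fixed points

For an action on a manifold $M$, call $x$ *isolated* if $G_x$ fixes no nonzero vector of $T_xM$.

**Lemma 2.3** (Perelman). *Let a compact Lie group act isometrically on a compact connected $k$-manifold of nonnegative sectional curvature. Then the isolated points form at most $2^k$ orbits.*

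*Proof.* The quotient is a compact nonnegatively curved Alexandrov space of dimension at most $k$. At an isolated point $x$, the average of $\langle u,gv\rangle$ over $g\in G_x$ is zero for all tangent vectors $u,v$. So the space of directions at the image of $x$ has diameter at most $\pi/2$. This is the definition of an extremal point, and Perelman's theorem allows at most $2^k$ of them. ∎

For a finite group acting on a flat torus, the mechanism is easy to see. Lift to $\mathbb R^k$, let $p,q$ be isolated points, and let $x$ lie in the Dirichlet domain of $p$. Averaging $|x-gp|^2\ge|x-p|^2$ over the stabilizer of $q$ gives $\langle x-q,p-q\rangle\ge0$. Thus $(x+p)/2$ is at least as close to $p$ as to $q$. The half-size Dirichlet domains have disjoint interiors, and each orbit of them occupies at least a fraction $2^{-k}$ of space.

## 3. The number of orbit types and its growth

### 3.1. The main theorem

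For a complex reductive group acting linearly, the *Luna strata* are indexed by the conjugacy classes of stabilizers of points with closed orbit.

**Theorem 3.1.** *There is an absolute constant $C$ with the following properties.*

*(a) A real $n$-dimensional representation of a compact Lie group has at most $C^n$ orbit types.*

*(b) An $n$-dimensional rational representation of a complex reductive group has at most $C^n$ Luna strata.*

*(c) A crystallographic group of $\mathbb R^n$ has at most $C^n$ conjugacy classes of point stabilizers.*

By Example 2.2 and Fekete's lemma, $\gamma=\lim o(n)^{1/n}$ exists and satisfies $17^{1/4}\le\gamma<\infty$.

The proof needs two further theorems. For a permutation group $P$, an *orbit partition* is the partition into orbits of some subgroup of $P$. Let $p(P)$ be the number of $P$-orbits of orbit partitions.

**Theorem 3.2.** *Every permutation group $P$ of degree $n$ satisfies $p(P)\le C^n$.*

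Call a closed subgroup $H$ of a compact Lie group $J$ *full* if $\mathfrak h$ projects onto every simple ideal of $\mathfrak j$. In that case, if $H\le J'\le J$, then $J'$ is full in $J$ and $H$ is full in $J'$. For the second assertion, note that the projection of $\mathfrak j'$ onto one of its simple ideals can be identified with its projection onto some simple ideal of $\mathfrak j$.

A *cover* of $G$ is a family of closed subgroups such that every closed subgroup of $G$ is conjugate to a full subgroup of a member. Let $c(G)$ be the least size of a cover.

**Theorem 3.3.** *Every compact Lie group $G$ satisfies $c(G)\le C^{\dim G}$.*

Both theorems are proved in Section 4, independently of the rest of this section.

### 3.2. Finite extensions of tori

In this subsection $G^0$ is abelian and modules are complex. We use the following results.

- **Jordan's theorem.** A finite subgroup of $U(n)$ has an abelian normal subgroup of index bounded in terms of $n$. For $n\ge71$ the index can be taken to be at most $(n+1)!$ (Collins, 2007).
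- **Large primitive groups** (Green, 2020, Section 4, based on Collins, 2008). There is $c_0>0$ such that the following holds for all large $n$. A finite primitive subgroup of $U(n)$ whose projective image has order at least $e^{n/\log n}$ has a normal subgroup isomorphic to $A_a$, with $a\ge c_0n/\log^4n$.
- **Small degrees** (Rasala, 1977, by restriction from $S_a$). For large $a$, a nontrivial irreducible $A_a$-module is either the standard module of dimension $a-1$ or has dimension at least $a(a-3)/4$.

Fix a sufficiently large constant $C_1$. An orthogonal decomposition $V=\bigoplus_{\omega\in\Omega}V_\omega$ permuted by $G$ is *small* if, for each $\omega$, the image of the stabilizer $G_\omega$ in $PU(V_\omega)$ has order
$$q_\omega\le\exp\big(C_1d_\omega/\log 2d_\omega\big),\qquad d_\omega=\dim V_\omega .$$

**Lemma 3.4.** *Every module $V$ of dimension $n\ge1$ embeds in a module $\widetilde V$ of dimension at most $2n-1$ that has a small decomposition.*

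*Proof.* We induct on $n$, for all $G$ at once. If $V$ is reducible, treat the summands separately. If $V$ is induced from a smaller module $V_1$, induce $\widetilde V_1$ and its decomposition. The dimension bound is preserved in both cases.

Let $V$ be primitive. Then $G^0$ acts by scalars. The scalar multiples of determinant one of the matrices of $G$ therefore form a finite primitive group with the same projective image.

If the decomposition with a single summand is small, we are done. Otherwise Jordan's theorem and the choice of $C_1$ force $n$ to be large. We obtain a normal subgroup $A\cong A_a$ with $a\ge c_0n/\log^4n$. Since $A$ is perfect, it lies in the image of $G$.

The restriction of $V$ to $A$ is isotypic, and $n<a(a-3)/4$. So it is a multiple of the standard module $U$. Conjugation gives a homomorphism $G\to\operatorname{Aut}(A)=S_a$, which makes $U$ a $G$-module. Then
$$V\cong U\otimes W,\qquad W=\operatorname{Hom}_A(U,V).$$
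Put $w=\dim W=n/(a-1)$. Since $n$ is large, $2w+1\le a$.

Take $\widetilde V=\mathbb C^a\otimes\widetilde W$, with summands $e_i\otimes\widetilde W_\omega$. This decomposition is small, and
$$\dim\widetilde V\le a(2w-1)\le2(a-1)w-1=2n-1.\qquad∎$$

**Lemma 3.5.** *In a small decomposition, $G_\omega$ has at most $C^{d_\omega}$ flats in $V_\omega$.*

*Proof.* Let $F=V_\omega^H$, and let $U$ be a subspace orthogonal to $F$, with orthogonal projection $\Pi_U$. The average of $\operatorname{tr}(\Pi_Uh)$ over $h\in H$ is zero, while
$$\operatorname{Re}\operatorname{tr}(\Pi_Uh)\ge2\dim(U\cap V_\omega^h)-\dim U .$$
So some $h\in H$ fixes a subspace of $U$ of at most half the dimension.

Starting from $U=F^\perp$, we find that $F$ is the common fixed space of $\lfloor\log_2d_\omega\rfloor+1$ elements. The fixed space of one element is zero or an eigenspace of one of $q_\omega$ projective transformations. The number of flats is therefore at most $(q_\omega d_\omega+1)^{\log_2d_\omega+1}\le C^{d_\omega}$. ∎

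**Proposition 3.6.** *If $G^0$ is abelian and $\dim V=n$, then $f(G,V)\le C^n$.*

*Proof.* By Lemma 3.4 we may assume that $V$ has a small decomposition, and that $G\le U(V)$. Let $\mathbb T=U(1)^\Omega$ act by independent scalars on the summands. The group $G$ normalizes $\mathbb T$.

We first show that the flats lie in at most $C^n$ orbits of $G\mathbb T$ in the Grassmannians. Let $F=V^H$. By Theorem 3.2, after conjugation we may assume that the partition of $\Omega$ into $H$-orbits is one of $C^n$ fixed partitions.

In each part $O$ fix a point $\omega$. For $\omega'\in O$ choose $h_{\omega'}\in H$ carrying $\omega$ to $\omega'$. Then
$$F=\bigoplus_O\Big\{\sum_{\omega'\in O}h_{\omega'}v:\ v\in V_\omega^{H_\omega}\Big\}.$$
There are at most $C^{d_\omega}$ choices for $V_\omega^{H_\omega}$. Up to a scalar, there are at most $q_\omega\le C^{d_\omega}$ choices for each map $h_{\omega'}|_{V_\omega}$. Changing the scalars moves $F$ within its $\mathbb T$-orbit. This proves the claim.

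It remains to count the flats in one orbit $M=\mathbb TF_0$, up to the stabilizer $G'$ of $M$ in $G$. With the quotient metric from $\mathbb T$, the space $M$ is a flat torus of dimension at most $n$. Conjugation by $G$ permutes the coordinates of $\mathbb T$, so $G'$ acts isometrically on $M$.

Suppose $F=V^H$ lies in $M$. Then $H\le G'$. The tangent space $T_FM$ is an $H$-submodule of $\operatorname{Hom}(F,F^\perp)$. This has no nonzero invariant vector, because $H$ acts trivially on $F$ and fixes no nonzero vector of $F^\perp$. So $F$ is isolated, and Lemma 2.3 gives at most $2^n$ orbits. ∎

### 3.3. Compact and reductive groups

**Proposition 3.7.** *For every compact Lie group $G$ and every complex module $V$ of dimension $n$, we have $f(G,V)\le C^{\,n+\dim G}$.*

*Proof.* By Theorem 3.3, it suffices to fix a closed subgroup $J\le G$ and count the $J$-orbits of flats $F=V^H$ with $H$ full in $J$. We may enlarge $H$ to the pointwise stabilizer of $F$ in $J$.

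Write $\mathfrak j=\mathfrak z\oplus\mathfrak s_1\oplus\dots\oplus\mathfrak s_r$, with $\mathfrak z$ central and each $\mathfrak s_i$ simple. The algebra $\mathfrak d=[\mathfrak h,\mathfrak h]$ projects onto every $\mathfrak s_i$. It is therefore a sum of diagonal subalgebras, one for each part of some partition of $\{1,\dots,r\}$.

At most $2^n$ such partitions occur. To see this, fix a maximal torus $T$ of $J$, and conjugate by $J^0$ so that $T$ contains a maximal torus of $H$. The group $T\cap H$ is the intersection of the kernels of those weights of $V$ in which $F$ has a nonzero component. It therefore has at most $2^n$ possible values. The projection of its Lie algebra to $\bigoplus\mathfrak s_i$ is a Cartan subalgebra of $\mathfrak d$, and this determines the partition. Indeed, distinct indices $i,j$ lie in the same part exactly when the projection to $\mathfrak s_i\oplus\mathfrak s_j$ has dimension less than $\operatorname{rank}\mathfrak s_i+\operatorname{rank}\mathfrak s_j$.

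Each $\mathfrak s_i$ has outer automorphism group of order at most $6$. So a given partition arises from at most $6^r$ classes of subalgebras $\mathfrak d$ under $J^0$, and $r\le\dim G$.

Now fix $\mathfrak d$. Its normalizer in $J$ contains $H$ and has Lie algebra $\mathfrak z\oplus\mathfrak d$. This normalizer acts on $V^{\mathfrak d}\supseteq F$ through a group with abelian identity component, and $F$ is a flat for that action. Proposition 3.6 completes the count. ∎

*Proof of Theorem 3.1.* We begin with (b). Let a reductive group $\mathbf G$ act on $V$, with principal isotropy group $\mathbf H$. Put $W=V^{\mathbf H}$ and $\mathbf N=N_{\mathbf G}(\mathbf H)/\mathbf H$. The inclusion induces an isomorphism $W/\!\!/\mathbf N\cong V/\!\!/\mathbf G$ (Luna and Richardson, 1979), which matches the Luna strata (Schwarz, 1980, §11).

The reductive group $\mathbf N$ has a free orbit in $W$, so $\dim_{\mathbb C}\mathbf N\le n$. Let $K$ be a maximal compact subgroup of $\mathbf N$. Every closed orbit contains a point $w$ with $\mathbf N_w=(K_w)_{\mathbb C}$ (Kempf and Ness, 1979). The number of Luna strata is thus at most $f(K,W)$. Since $\dim K\le n$, Proposition 3.7 proves (b).

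For (a), complexify. A real point $x$ has closed $G_{\mathbb C}$-orbit and stabilizer $(G_x)_{\mathbb C}$. Two closed subgroups of $G$ are conjugate if their complexifications are conjugate in $G_{\mathbb C}$ (Schwarz, 1980, §5). So distinct orbit types give distinct Luna strata.

For (c), let $\Gamma$ have translation lattice $\Lambda$ and point group $G$. A point stabilizer is determined by its affine fixed space, whose direction $F$ is a flat of $G$. By Proposition 3.6 there are at most $C^n$ directions up to $G$. The affine fixed spaces with direction $F$ give isolated points of the flat torus $\mathbb R^n/(F+\Lambda)$, for the action of the stabilizer of $F$ in $G$. Points in the same orbit come from $\Gamma$-equivalent affine spaces. Lemma 2.3 now applies. ∎

## 4. Group-theoretic requirements for the exponential bound

### 4.1. Orbit partitions of permutation groups

We prove Theorem 3.2 by finding a block that can be removed at a bounded cost per point. Two known facts are needed. A primitive permutation group of degree $m$ not containing $A_m$ has order less than $50m^{\sqrt m}$ (Maróti, 2002). A subdirect product of copies of a nonabelian simple group is a direct product of diagonal subgroups (Scott, 1980).

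Let $P\le\operatorname{Sym}(\Omega)$ be transitive. For a block $B$, let $P^B$ be the group induced on $B$ by its setwise stabilizer. Let $R_B$ be the group of elements of $P$ fixing every point outside $B$. We regard $R_B$ as a normal subgroup of $P^B$.

**Definition 4.1.** A *giant* of $P$ is a pair of blocks $D\subset B$, with $d=|D|$ and $m=|B|/d$, such that $m\ge7$, $d\le\sqrt m$, and $R_B$ induces at least $A_m$ on the translates of $D$ in $B$. These $m$ translates are its *columns*.

Take a maximal chain of blocks $B_0\subset B_1\subset\dots\subset\Omega$, with $|B_0|=1$. Put $b_j=|B_j|$, and let $N_j$ be the kernel of the action on the translates of $B_j$.

**Lemma 4.2.** *Let $n=|\Omega|$. For each $j\ge1$, either $P$ has a giant with $b_j/b_{j-1}$ columns, or*
$$\log|N_j/N_{j-1}|\le Cn\,b_j^{-1/4}.\tag{4.1}$$

*Proof.* Put $m=b_j/b_{j-1}$, $k=n/b_j$ and $Q=N_j/N_{j-1}$. The stabilizer of $B_j$ acts primitively on the $m$ translates of $B_{j-1}$ inside it, and $Q$ embeds in the $k$th power of this primitive group. If $m<7$, or if that group does not contain $A_m$, then $\log|Q|\le Ckm^{3/4}$. This gives (4.1).

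Otherwise, either $Q$ is trivial or each of its $k$ projections contains $A_m$. In the second case $Q_0=Q\cap A_m^k$ is a product of $a$ diagonal copies of $A_m$. By transitivity, each is supported on $s=k/a$ translates of $B_j$. Put $d=sb_{j-1}$, so that $n=amd$. Then
$$\log|Q|\le k+am\log m=\frac n{b_j}+\frac{n\log m}{d}.$$
If $d>\sqrt m$, then $d^3>mb_{j-1}=b_j$, and (4.1) follows.

Suppose $d\le\sqrt m$. Let $B$ be the support of one diagonal factor $T$, which is a block. Since $\operatorname{Aut}(A_m)=S_m$, the $s$ actions of $T$ are equivalent. Group together the translates of $B_{j-1}$ that have the same stabilizer in $Q_0$. This gives blocks of size $d$, and $T$ acts as $A_m$ on the $m$ of them inside $B$.

Let $U$ be the preimage of $T$ in $N_j$. Outside $B$, it preserves each translate of $B_{j-1}$, and $b_{j-1}<m$. So $U/(U\cap R_B)$ has no composition factor $A_m$. Hence $U\cap R_B$ maps onto $T$, and we have a giant. ∎

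We now choose a block. If $P$ has a giant, take one, $D\subset B$, with $|B|$ minimal. Otherwise put $D=B=\Omega$ and $m=1$, so that there is a single column. Through Proposition 4.5, write $X=P^B$ and $n=|B|=md$. Let $L$ be the kernel of $X$ on the columns.

**Lemma 4.3.** *We have $|L|\le C^n$. Moreover, let $S\subseteq B$ have size at most $\varepsilon n$, where $0<\varepsilon\le1$, and prescribe the images of the columns meeting $S$. Then the number of possible restrictions $g|_S$, for $g\in X$, is at most*
$$\kappa\exp(Cn\varepsilon^{1/4}),$$
*where $\kappa=1$ if $m=1$, and $\kappa=(d+4)!$ otherwise.*

*Proof.* Take a maximal chain of blocks for $X$ with $B_r=D$. We first show that (4.1) holds for $X$ and all $j\le r$. If $m=1$, this is Lemma 4.2.

If $m>1$, a failure would give a giant $D'\subset B'$ of $X$ with at most $d$ columns. Then $|B'|\le d^{3/2}<m$, so some $k\in R_B$ moves $B'$ off itself. For $x,y\in X$ supported on $B'$, the standard double commutator identity gives
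$$[x,y]=[[x,k],y]\in R_B.$$
These commutators generate a group inducing the alternating group on the columns of $B'$. Thus $D'\subset B'$ is a giant of $P$, contrary to minimality.

Since $b_{j+1}\ge2b_j$, summing (4.1) gives $|L|\le C^n$. Next take the largest $j\le r$ with $b_j\le1/\varepsilon$. The same summation gives $\log|L:N_j|\le Cn\varepsilon^{1/4}$. Within one coset of $N_j$, each point of $S$ has at most $b_j$ possible images. Writing $L_S$ for the pointwise stabilizer, we get
$$\log|L:L_S|\le Cn\varepsilon^{1/4}+\varepsilon n\log(1/\varepsilon)\le Cn\varepsilon^{1/4}.$$
This settles the case $m=1$.

For $m>1$, let $I$ be the set of columns meeting $S$. Let $Y\le X$ preserve each column in $I$, and let $Y_1$ be the kernel of $Y$ on their union. The number we want is at most
$$|Y:Y_S|\le|Y:LY_1|\,|L:L_S|.$$
Now $Y/L$ is $A_e$ or $S_e$, where $e=m-|I|$. If $e\le d+4$, the first factor is at most $(d+4)!$. If $e>d+4$, the simple group $A_e$ is not a composition factor of $Y/Y_1\le S_d^{\,I}$. The common quotient $Y/LY_1$ then has order at most $2$. ∎

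The next lemma is a version of the random merging argument used in permutation group algorithms (Babai et al., 1995). Put $\varepsilon_t=(3/4)^{t-1}$.

**Lemma 4.4.** *Let a finite group $H$ act on a set of size $y$. There are elements $h_t\in H$ and subsets $S_t$, with $|S_t|\le\varepsilon_ty$, such that the edges $\{x,h_tx\}$ for $x\in S_t$ and $t\ge1$ form a forest whose components are the $H$-orbits.*

*Proof.* Suppose the forest built so far has $e$ more components than $H$ has orbits. At least $e$ components contain at most half of their orbit. Pick a point in each of them. A uniformly random $h\in H$ moves each chosen point out of its component with probability at least $1/2$.

So some $h$ does this for at least $e/2$ components. The corresponding edges reduce the number of components by at least $e/4$. After discarding redundant edges we keep at most $e$ of them. Now repeat. ∎

Only $C\log 2y$ of the sets $S_t$ are nonempty. The number of possible sequences $(S_t)$ is at most
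$$\exp\Big(y\sum_t\varepsilon_t\big(1+\log(1/\varepsilon_t)\big)\Big)\le C^y.\tag{4.2}$$

**Proposition 4.5.** *There is an absolute constant $C_2$ such that $|X:R_B|\le C_2^{\,n}$ and $p(X)\le C_2^{\,n}$.*

*Proof.* The subgroup $R_BL$ has index at most $2$ in $X$, which gives the first bound. For the second, note that $d^3\le n$ when $m>1$. So in both cases
$$\prod_{t\le C\log 2n}\kappa\exp(Cn\varepsilon_t^{1/4})\le C^n.\tag{4.3}$$

Let $H\le X$. If $m=1$, apply Lemma 4.4 to $B$. The orbit partition is determined by the sets $S_t$ and the maps $h_t|_{S_t}$. By (4.2), Lemma 4.3 and (4.3), there are at most $C^n$ possibilities.

Suppose $m>1$. Call a column *short* if its $H$-orbit contains at most $d$ columns, and *long* otherwise. Apply Lemma 4.4 to the set of long columns, obtaining elements $h_t$ and sets of columns $I_t$. Choose a root in each tree.

Record the partition of the short columns into $H$-orbits. Record also the rooted forest, with the direction and label $t$ of each edge. Up to isomorphism, there are at most $C^m$ choices for each of the partition, the rooted forest, the directions and, by (4.2), the labels. Since $X$ induces at least $A_m$ on the columns, we may conjugate $H$ so that this record is one of $C^m$ fixed records. Fix one.

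*Long columns.* The $H$-orbits on their points are determined by the partitions induced on the root columns and by the restrictions of $h_t$ to $\bigcup I_t$. There are at most $m/d$ roots, so the former have at most $d^m\le C^n$ possibilities. The record prescribes the images of the columns in $I_t$, whose union has size at most $\varepsilon_tn$. Lemma 4.3 and (4.3) give at most $C^n$ possibilities for the latter.

*Short columns.* Apply Lemma 4.4 again, now to the points of these columns, obtaining $h'_t$ and $S_t$. There are at most $C^n$ sequences $(S_t)$. Each column meeting $S_t$ has at most $d$ possible images under $h'_t$. The logarithm of the number of choices for these images is at most
$$\min(n/d,\varepsilon_tn)\log d\le n\sqrt{\varepsilon_t/d}\,\log d\le Cn\sqrt{\varepsilon_t},$$
and these bounds sum to at most $Cn$. Lemma 4.3 and (4.3) then give at most $C^n$ choices for the maps $h'_t|_{S_t}$. ∎

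*Proof of Theorem 3.2.* We show by induction on the degree $n$ that $p(P)\le C_2^{4n}$. The case $n=1$ is trivial.

Suppose $\Omega=\Omega_1\sqcup\Omega_2$, with both parts nonempty and invariant. Conjugate $H$ so that its orbit partition on $\Omega_1$ is a chosen representative. Then $H$ lies in the subgroup $K$ preserving each part of that partition. Apply the inductive bound to $K$ acting on $\Omega_2$, and multiply.

Suppose $P$ is transitive. Take the block $B$ chosen above, of size $b\ge2$. By induction, we may conjugate $H$ so that its orbit partition on the translates of $B$ is one of at most $C_2^{2n}$ representatives. Fix a root block in each part. We remain free to conjugate by the groups $R_{B'}$, which preserve every translate of $B$.

On a root block $B'$, the $H$-orbits induce an orbit partition of $P^{B'}$. By Proposition 4.5, conjugation by $R_{B'}$ brings it to one of $C_2^{2b}$ representatives.

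For each other block $B''$ in the same part, choose $h\in H$ with $hB'=B''$. Conjugation by $r\in R_{B''}$ replaces $h|_{B'}$ by $r\circ h|_{B'}$. It does not affect the data of any other block. So we may assume that $h|_{B'}$ is one of $|P^B:R_B|\le C_2^b$ fixed bijections.

These data determine the orbit partition of $H$. Hence $p(P)\le C_2^{2n}\cdot C_2^{2n}$. ∎

### 4.2. Covers of compact Lie groups

We treat unitary groups first, then automorphism groups of simple Lie algebras, and then the general case. We use the standard fact that the Lie algebra of the normalizer of a closed subgroup $J$ of a compact group is $\mathfrak j$ plus the Lie algebra of the centralizer of $J$.

**Lemma 4.6.** *We have $c(U(N))\le C^{N^2}$.*

*Proof.* Write $c_N=c(U(N))$, so that $c_1=1$. Let $K\le U(N)$ be closed, with $N\ge2$. We may assume that $K$ contains the group $Z$ of scalars.

If $K$ is reducible, it is conjugate to a full subgroup of $J_1\times J_2$, with factors taken from covers of $U(a)$ and $U(N-a)$. If $K$ is irreducible with $m\ge2$ blocks of imprimitivity, it is conjugate to a full subgroup of $J_1\wr S_m$, with $J_1$ from a cover of $U(N/m)$.

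Let $K$ be primitive, and let $Y/Z$ be a minimal nontrivial closed normal subgroup of $K/Z$. Then $\mathbb C^N=U\otimes W$, where $Y$ acts irreducibly on $U$ and $u=\dim U\ge2$. Each element of $K$ has the form $\alpha\otimes\beta$, with $\alpha$ in the normalizer $N(Y)$ of $Y$ in $U(u)$. By Schur's lemma, $N(Y)$ has the same Lie algebra as $Y$. The possible $\beta$ form a closed subgroup of $U(N/u)$. So $K$ is conjugate to a full subgroup of $N(Y)\otimes J_1$, with $J_1$ from a cover of $U(N/u)$.

There are at most $C_3^{u^2}$ conjugacy classes of such groups $Y\le U(u)$, for an absolute constant $C_3$. By minimality, there are three cases.

- *$Y/Z$ is connected and semisimple.* Then $Y$ is determined by a semisimple Lie algebra of rank less than $u$ and a highest weight with all coordinates less than $u$.
- *$Y/Z$ is elementary abelian.* Its commutator pairing is nondegenerate by Schur's lemma. The finite Stone–von Neumann theorem shows that $u$ determines $Y$ up to conjugacy.
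- *$Y/Z$ is a power of a nonabelian finite simple group.* By Collins's form of Jordan's theorem, its order is at most $Q=C^{u^2}$. By the classification, there are at most two simple groups of any given order, and each has Schur multiplier of order at most its own. So the group, the cocycle class and the irreducible projective representation have at most $Q^C$ possibilities together.

It follows that
$$c_N\le\sum_{a=1}^{N-1}c_ac_{N-a}+\sum_{u\mid N,\ u\ge2}\big(1+C_3^{u^2}\big)c_{N/u}.$$
Assume $c_k\le C_4^{k^2-1}$ for $k<N$. The right side is then at most
$$NC_4^{N^2-2N}+2NC_3^{N^2}C_4^{N^2/4-1}.$$
For a sufficiently large absolute constant $C_4$, this is at most $C_4^{N^2-1}$. ∎

**Lemma 4.7.** *Let $A\le B$ be compact Lie groups. Suppose $\mathfrak b=\mathfrak a\oplus\mathfrak p$, where $\mathfrak p$ is $A$-invariant and $[\mathfrak p,\mathfrak p]\subseteq\mathfrak a$. Then*
$$c(A)\le|B:B^0|\,2^{\dim B}\,c(B).$$

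*Proof.* Let $H\le A$ be closed. Choose a maximal torus $T$ of its centralizer in $A$, and put $K=HT$. Then $\mathfrak a^K=\mathfrak t$, so $\mathfrak b^K=\mathfrak t\oplus\mathfrak p^K$. The derived algebra of $\mathfrak b^K$ lies in its central subalgebra $\mathfrak t$. A compact nilpotent Lie algebra is abelian, so $\mathfrak b^K$ is the Lie algebra of a torus $S$.

The group $KS$ is full in some $bJb^{-1}$, with $J$ in a fixed minimal cover of $B$. So is $H$, since the two Lie algebras have the same derived algebra.

The point $x=bJ$ of $B/J$ is fixed by $K$. Since $S\le bJb^{-1}$, the group $K$ fixes no nonzero tangent vector at $x$. Thus $x$ is isolated for the action of $A$, and $H$ is full in $A_x=A\cap bJb^{-1}$.

A bi-invariant metric on $B$ induces a metric of nonnegative curvature on $B/J$. Apply Lemma 2.3 to each component. For each $J$, the groups $A_x$ that arise lie in at most $|B:B^0|\,2^{\dim B}$ conjugacy classes. ∎

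*Proof of Theorem 3.3.* We first claim that
$$c(\operatorname{Aut}\mathfrak s)\le C^{\dim\mathfrak s}\tag{4.4}$$
for every compact simple Lie algebra $\mathfrak s$. Apply Lemmas 4.6 and 4.7 to
$$O(a)\le U(a),\qquad Sp(a)\le U(2a),\qquad U(a)\rtimes\langle\text{complex conjugation}\rangle\le O(2a).$$
The smaller groups map onto the automorphism groups of all classical simple algebras except $\mathfrak{so}(8)$. The image of a cover is a cover, so (4.4) holds for these algebras.

For the six remaining algebras, it suffices that $c(A)$ is finite for every compact Lie group $A$. Embed $A$ in some $U(N)$. As $J$ runs over a cover of $U(N)$, the stabilizers for the action of $A$ on $U(N)/J$ cover $A$. They form finitely many conjugacy classes, by the classical finiteness of orbit types.

Now let $G$ be arbitrary, and write $\mathfrak g=\mathfrak z\oplus\bigoplus_i\mathfrak s_i$ as before. A closed subgroup $H$ permutes the simple ideals. Choose one index $i$ in each $H$-orbit, and let $K_i\le\operatorname{Aut}\mathfrak s_i$ be the image of its stabilizer in $H$.

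Let $T_i$ be a maximal torus of the centralizer of $K_i$. Choose $J_i$, conjugate to a member of a fixed minimal cover of $\operatorname{Aut}\mathfrak s_i$, in which $K_iT_i$ is full. Then $K_i$ is full in $J_i$. The identity component of the centralizer of $J_i$ lies in $T_i\le J_i$, so the normalizer of $J_i$ has Lie algebra $\mathfrak j_i$.

Transport $J_i$ by $H$ to the other ideals in the orbit. This is well defined because $K_i\le J_i$. Then $H$ lies in
$$J=\{g\in G:\ \operatorname{Ad}_gJ_i\operatorname{Ad}_g^{-1}=J_{g(i)}\text{ for all }i\}.$$
The Lie algebra of $J$ is $\mathfrak z\oplus\bigoplus_i\mathfrak j_i$, so $H$ is full in $J$.

Finally, $G^0$ induces independent inner automorphisms on the $\mathfrak s_i$. By (4.4), the number of tuples $(J_i)$ up to $G^0$ is at most $\prod_i6\,C^{\dim\mathfrak s_i}\le C^{\dim G}$. ∎

## 5. Discussion

Theorem 3.1 determines $\log o(n)$ up to a constant factor. By the slice theorem, it also bounds the number of orbit types near any orbit of a smooth proper action on an $n$-manifold. The other bounds are of the right order as well. The reflection group of the cube has $3^n$ classes of point stabilizers, and a product of $\lfloor n/2\rfloor$ copies of $S_2$ has $2^{\lfloor n/2\rfloor}$ classes of orbit partitions.

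We have not determined the growth rate $\gamma$, and the constant produced by the proof is large. Example 2.2 shows that sign changes are not extremal, so the exact answer may depend on exceptional groups in small dimension.

Two related questions are not answered here. First, an orbit type may have several connected components in the quotient, and we count types rather than components. An exponential bound on the number of primitive extremal subsets of a nonnegatively curved Alexandrov space would count components, and would replace $n$ by the dimension of the quotient. Second, part (c) does not settle Petrunin's question of whether a crystallographic group has at most $2^n$ conjugacy classes of maximal finite subgroups (Kapovitch, Lebedeva and Petrunin, 2026, Question 9.11).
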